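\documentclass{amsart}
\usepackage{amssymb,tikz,fullpage,hyperref}
\usetikzlibrary{decorations.markings}
\tikzset{ar/.style={thick,postaction={decorate},decoration={markings,mark=at position .55 with {\arrow{>}}}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\VW}{V^{\mathcal{W}}}
\newcommand{\VT}{V^{\mathcal{T}}}

\title{Vertical cuts show that the Specht basis expands unitriangularly in $\mathfrak{sl}_3$ webs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The irreducible symmetric group representation of shape $(n,n,n)$ has a basis of Specht vectors and a basis of planar graphs called $\mathfrak{sl}_3$ webs. Russell and Tymoczko proved that the matrix relating them is unitriangular for a partial order called shadow containment.

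In this paper, we give a short proof of their theorem with no induction and no case analysis. We expand both bases in tabloids and show that corresponding vectors have the same leading term. For webs, this follows by measuring a flow across vertical lines. The same argument proves a conjecture of Russell and Tymoczko on ranks and yields a counterexample to their conjecture on the tableau order.
\end{abstract}

\maketitle

\section{Introduction}

A web is a picture of an invariant tensor. Kuperberg showed that the invariant theory of $\mathfrak{sl}_3$ can be carried out with trivalent plane graphs and three local relations, and that the {\em reduced} webs, to which no relation applies, form a basis of each invariant space \cite{Kup}. In knot theory, these relations compute a quantum link invariant. In combinatorics, webs with $3n$ boundary sources give a model for the irreducible $S_{3n}$-representation of shape $(n,n,n)$ \cite{PPR}.

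That representation also has its classical {\em Specht basis}. Standard Young tableaux $T$ index both the Specht vectors $v_T$ and the reduced webs $w_T$ \cite{KK,Tym}, so one can ask how far $v_T$ is from $w_T$. For $\mathfrak{sl}_2$, Russell and Tymoczko showed that the transition matrix is unitriangular \cite{RT2}, Rhoades showed that its entries are nonnegative \cite{Rho}, and Im and Zhu determined which entries are positive \cite{IZ}. For $\mathfrak{sl}_3$, Russell and Tymoczko introduced {\em shadow containment}, a partial order that compares the depths of two webs along the boundary, and proved the following \cite[Theorem 6.11]{RT}.

\begin{maintheorem}
Let $\phi$ be the $S_{3n}$-equivariant isomorphism from the Specht module to web space, scaled so that $\phi(v_{T_0})=w_{T_0}$ for the column-filled tableau $T_0$. For every standard tableau $T$, the vector $\phi(v_T)$ is $w_T$ plus an integer combination of reduced webs whose shadows are strictly contained in that of $w_T$.
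\end{maintheorem}

Their proof is an induction along a poset of tableaux. It tracks the effect of a simple transposition on a web for each of nine pairs of boundary symbols, finds the diagonal coefficient through a further three-case analysis, and closes the induction with a diamond lemma. We know of no other proof in the literature.

Our proof never expands a web in the reduced basis. Instead we write both bases in terms of tabloids, viewed as words in the letters $1,0,-1$ and ordered by their partial sums. On standard tableaux this order is shadow containment. We show that $v_T$ and $w_T$ each equal the word of $T$ plus smaller words, and the theorem follows by inverting a unitriangular matrix. We assume only what is needed to state the theorem: that the two bases are bases, and the bijection between them.

The ingredients have the following history. The leading term of a Specht vector is classical \cite[Section 2.5]{Sag}. The closest earlier work on webs is by Khovanov and Kuperberg, who found the lexicographic leading term of a reduced web by comparing flows with minimal cut paths \cite[Theorem 2]{KK}. That idea is theirs, and the inequality in our Lemma \ref{lem:web} appears in their proof. To show that the leading coefficient is $1$, they need minimal cut paths through every edge carrying flow, which they obtain by moving the paths and applying a curvature argument. We draw the web using Tymoczko's $M$-diagram \cite{Tym}, where vertical lines visibly do this job. Leading terms of webs are studied further in \cite{BDG,RTs,Bo}. In particular, Bo et al.\ bound colorings by depth and read a lexicographic leading term from the arcs of a generalized $M$-diagram \cite{Bo}. What we add is the observation that a single comparison of leading terms gives the full shadow containment theorem, together with a short direct proof of that comparison.

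Section \ref{sec:background} fixes notation, and Section \ref{sec:color} describes $\phi^{-1}$ using edge colorings. Section \ref{sec:main} proves the theorem. Section \ref{sec:conj}, which is not needed for the proof, applies the same method to two conjectures from \cite{RT}.

\section{Webs and tableaux}\label{sec:background}

In this section we recall the two bases and the shadow containment order. Our conventions are those of \cite{RT}, except that we write the boundary symbols $+,0,-$ as the integers $1,0,-1$.

\subsection{$\mathfrak{sl}_3$ webs}

A {\em web} is a directed graph embedded in the upper half-plane, up to isotopy, that meets the $x$-axis in univalent sources at $1,\dots,3n$. Every other vertex is {\em internal} and is a trivalent source or sink. Closed loops are allowed and count as edges. Web space $\VW$ is the complex span of all webs modulo three local relations:
\begin{itemize}
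\item a closed loop may be replaced by the scalar $3$;
\item a bigon may be replaced by $-2$ times a single strand;
\item a square may be replaced by the sum of the two ways to join its four legs in adjacent pairs.
\end{itemize}
A web with no loop, bigon, or square is {\em reduced}. The reduced webs form a basis of $\VW$ \cite{Kup}.

An {\em H} is an edge between two internal vertices, together with the four adjacent half-edges, which are its {\em legs}. The transposition $s_i=(i,i+1)$ acts on $\VW$ by $s_i\cdot w=w+\widehat w$. Here $\widehat w$ is $w$ with an H inserted at the boundary: vertices $i$ and $i+1$ are joined to the sink of the H, and the two edges that began at $i$ and $i+1$ now begin at its source.

\begin{definition}
The {\em depth} of a face of $w$ is the least number of edges crossed by a path in the half-plane, avoiding vertices, from that face to the unbounded face. For $d\geq1$, let $\mathrm{Sh}_d(w)$ be the union of the boundary intervals $[k,k+1]$ that lie along faces of depth at least $d$. These sets form the {\em shadow} of $w$. The shadow of $w$ is {\em contained} in that of $w'$ if $\mathrm{Sh}_d(w)\subseteq \mathrm{Sh}_d(w')$ for all $d$.
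\end{definition}

\subsection{Words and Specht vectors}

A {\em word} is a sequence $u\in\{1,0,-1\}^{3n}$. Put $h_k(u)=u_1+\dots+u_k$ and write
\[
u\preceq u' \quad\text{if}\quad h_k(u)\leq h_k(u')\ \text{ for all } 1\leq k\leq 3n.
\]
This is a partial order, since a word is determined by its partial sums. All tableaux in this paper are standard of shape $(n,n,n)$. We identify a tableau with the word whose $i$th letter is $1$, $0$, or $-1$ according as $i$ lies in the top, middle, or bottom row. The column-filled tableau is $T_0=(1,0,-1,\dots,1,0,-1)$.

Let $E$ be the vector space with a basis vector $e_u$ for each word, on which $S_{3n}$ acts by permuting positions. (The words with $n$ copies of each letter are the tabloids.) The {\em Specht vector} of $T$ is
\[
v_T=\sum_\sigma \sgn(\sigma)\,\sigma\cdot e_T,
\]
where $\sigma$ runs over the permutations preserving each column of $T$. These vectors form a basis of an irreducible submodule $\VT\subseteq E$, the {\em Specht module} \cite[Chapter 2]{Sag}.

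\subsection{From tableaux to webs}\label{sub:M}

The {\em $M$-diagram} of $T$ consists of two noncrossing matchings, drawn with semicircles above the points $1,\dots,3n$. The {\em left arcs} match each letter $1$ to a later $0$ and are directed rightward. The {\em right arcs} match each letter $-1$ to an earlier $0$ and are directed leftward. Thus every crossing involves one left arc and one right arc. To obtain the web $w_T$, make the following changes in arbitrarily small neighborhoods, as in Figure \ref{fig:example}.
\begin{itemize}
\item At each letter $0$, lift the common endpoint of the two arcs off the axis and join it to the boundary by a new edge, forming a Y.
\item Replace each crossing by an H, with the two incoming strands meeting at its sink and the two outgoing strands meeting at its source.
\end{itemize}
Each edge of $w_T$ is a piece of a left arc, a piece of a right arc, or one of the added edges. We call these {\em left}, {\em right}, and {\em short} edges. Each internal vertex meets one edge of each kind.

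\begin{figure}[ht]
\begin{tikzpicture}
\draw[dashed] (.5,0)--(6.5,0);
\foreach \i/\a in {1/1,2/0,3/1,4/-1,5/0,6/-1}{\fill (\i,0) circle (2pt); \node[below] at (\i,-.05) {\small $\a$};}
\draw[ar] (1,0) arc (180:0:.5);
\draw[ar] (3,0) arc (180:0:1);
\draw[ar] (4,0) arc (0:180:1);
\draw[ar] (6,0) arc (0:180:.5);
\node at (7.1,.6) {$\longrightarrow$};
\begin{scope}[xshift=7.2cm]
\draw[dashed] (.5,0)--(6.5,0);
\foreach \i/\a in {1/1,2/0,3/1,4/-1,5/0,6/-1}{\fill (\i,0) circle (2pt); \node[below] at (\i,-.05) {\small $\a$};}
\fill (2,.6) circle (2pt); \fill (5,.6) circle (2pt);
\fill (3.5,.6) circle (2pt); \fill (3.5,1.3) circle (2pt);
\draw[ar] (1,0) to[out=80,in=180] (2,.6);
\draw[ar] (2,0)--(2,.6);
\draw[ar] (3,0)--(3.5,.6);
\draw[ar] (4,0)--(3.5,.6);
\draw[ar] (3.5,1.3)--(3.5,.6);
\draw[ar] (3.5,1.3) to[out=170,in=60] (2,.6);
\draw[ar] (3.5,1.3) to[out=10,in=120] (5,.6);
\draw[ar] (5,0)--(5,.6);
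\draw[ar] (6,0) to[out=100,in=0] (5,.6);
\node at (2.4,1.4) {\small $-1$}; \node at (4.55,1.4) {\small $1$}; \node at (3.25,.95) {\small $0$};
\draw[red,thick,dotted] (3.85,0)--(3.85,1.8) node[above] {\small $L$};
\end{scope}
\end{tikzpicture}
\caption{An $M$-diagram and its web, with the coloring $\kappa_T$ and a vertical line from the proof of Lemma \ref{lem:web}}\label{fig:example}
\end{figure}

The map $T\mapsto w_T$ is a bijection from tableaux to reduced webs, and its inverse reads off the changes of depth along the boundary \cite[Theorem 4.9]{Tym}. In other words, the face of $w_T$ along $[k,k+1]$ has depth $h_k(T)$. Hence
\begin{equation}\label{eq:shadow}
\text{the shadow of $w_R$ is contained in that of $w_T$}\iff R\preceq T.
\end{equation}

\section{Colorings of webs}\label{sec:color}

In this section we describe the isomorphism between the two modules. The construction is the usual evaluation of a web as a tensor \cite{Kup,FP}. We verify its properties because signs matter for the diagonal entries.

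\begin{definition}
A {\em coloring} $\kappa$ of a web assigns $1$, $0$, or $-1$ to each edge so that all three colors appear at each internal vertex. Its {\em boundary} $\partial\kappa$ is the word of colors at $1,\dots,3n$. Let $\varepsilon$ be the alternating function of three colors with $\varepsilon(1,0,-1)=1$. Let $\sgn(\kappa)$ be the product over all internal vertices of $\varepsilon$ applied to the colors in counterclockwise order. Define
\[
[w]=\sum_\kappa \sgn(\kappa)\,e_{\partial\kappa}\in E.
\]
\end{definition}

\begin{proposition}\label{prop:iso}
The map $w\mapsto[w]$ is an equivariant isomorphism $\VW\to\VT$ with $[w_{T_0}]=v_{T_0}$.
\end{proposition}

\begin{proof}
Color the legs of an H by $a,b,c,d$ counterclockwise, with $a,b$ at the same vertex. Summing over the color of its central edge gives
\begin{equation}\label{eq:H}
\sum_m \varepsilon(a,b,m)\,\varepsilon(c,d,m)=\delta_{ac}\delta_{bd}-\delta_{ad}\delta_{bc}.
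\end{equation}
A loop has $3$ colorings. Applying \eqref{eq:H} to one side of a bigon gives $\sum_b(\delta_{ab}\delta_{bd}-\delta_{ad})=-2\delta_{ad}$. Applying it to two opposite sides of a square with legs $a,b,c,d$ gives
\[
\sum_{s,t}(\delta_{as}\delta_{bt}-\delta_{ab}\delta_{st})(\delta_{sd}\delta_{tc}-\delta_{st}\delta_{cd})=\delta_{ad}\delta_{bc}+\delta_{ab}\delta_{cd}.
\]
So the map is well defined on $\VW$. Equation \eqref{eq:H} also says that $[\widehat w]=s_i\cdot[w]-[w]$, so the map is equivariant.

The web $w_{T_0}$ is a row of $n$ disjoint Y's, one for each column of $T_0$, so $[w_{T_0}]=v_{T_0}$. The image therefore contains the irreducible module $\VT$. Since $\dim\VW=\dim\VT$, the map is an isomorphism onto $\VT$.
\end{proof}

By Schur's lemma, an equivariant isomorphism $\VT\to\VW$ is unique up to scale. Thus the map $\phi$ of the introduction exists and is the inverse of $w\mapsto[w]$.

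\section{The transition matrix is unitriangular}\label{sec:main}

In this section we find the leading terms of both bases and deduce the main theorem. We say that a vector in $E$ has {\em leading term} $e_T$ if it equals $e_T$ plus an integer combination of the $e_u$ with $u\prec T$.

\begin{lemma}\label{lem:specht}
The vector $v_T$ has leading term $e_T$.
\end{lemma}

\begin{proof}
The terms of $v_T$ are distinct words, obtained by rearranging the letters within each column of $T$. In the word $T$ itself, the letters of each column occur in the decreasing order $1,0,-1$. So no rearrangement increases a partial sum.
\end{proof}

\begin{lemma}\label{lem:web}
The vector $[w_T]$ has leading term $e_T$.
\end{lemma}

\begin{proof}
Let $\kappa_T$ be the coloring of $w_T$ that is $1$ on left edges, $0$ on short edges, and $-1$ on right edges. Its boundary is $T$. Each Y contributes $\varepsilon(1,0,-1)=1$ to its sign. Two arcs alternate around their crossing point, so each H that replaces a crossing has legs colored $a,b,a,b$ and contributes $\varepsilon(a,b,0)^2=1$. Thus $\sgn(\kappa_T)=1$. It remains to show that $\partial\kappa\prec T$ for every other coloring $\kappa$.

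Mark the $x$-coordinates of all boundary vertices and crossings of the $M$-diagram. Choose a vertical line between each two consecutive marks and one after the last mark, and construct $w_T$ using neighborhoods that miss these lines. No short edge meets a chosen line. Every left or right edge does, because it comes from a piece of a semicircle whose ends lie over different marks.

Regard a coloring $\kappa$ as sending $\kappa(\eta)$ units of flow along each directed edge $\eta$. Flow is conserved at every internal vertex, since the edges there all point in or all point out and $1+0-1=0$. Let $L$ be a chosen line with exactly $k$ boundary vertices to its left; there is such a line for each $1\leq k\leq 3n$. The flow entering at those vertices equals the net flow rightward across $L$, so
\begin{equation}\label{eq:cut}
h_k(\partial\kappa)=\sum_{\substack{\text{left edges $\eta$}\\ \text{meeting $L$}}}\kappa(\eta)\;-\sum_{\substack{\text{right edges $\eta$}\\ \text{meeting $L$}}}\kappa(\eta).
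\end{equation}
The right side is largest exactly when $\kappa$ agrees with $\kappa_T$ on the edges meeting $L$. Hence $\partial\kappa\preceq\partial\kappa_T=T$. If $\partial\kappa=T$, then $\kappa$ agrees with $\kappa_T$ along every chosen line, and therefore on every left and right edge. This forces the color $0$ on the short edges, so $\kappa=\kappa_T$.
\end{proof}

Comparing the two expansions gives the main theorem.

\begin{theorem}\label{thm:main}
Write $\phi(v_T)=\sum_R C_{RT}\,w_R$. The coefficients $C_{RT}$ are integers, $C_{TT}=1$, and $C_{RT}=0$ unless the shadow of $w_R$ is contained in that of $w_T$. In particular, $C$ is upper unitriangular for every total order extending shadow containment.
\end{theorem}

\begin{proof}
For tableaux $R$ and $T$, let $A_{RT}$ and $B_{RT}$ be the coefficients of $e_R$ in $v_T$ and $[w_T]$ respectively. Proposition \ref{prop:iso} gives $v_T=\sum_R C_{RT}[w_R]$, so $A=BC$.

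Let $\mathcal N$ be the set of integer matrices whose $(R,T)$ entry is zero unless $R\prec T$. It is closed under sums and products, and its elements are nilpotent. By Lemmas \ref{lem:specht} and \ref{lem:web}, both $A-I$ and $N=I-B$ lie in $\mathcal N$. Therefore
\[
C=B^{-1}A=(I+N+N^2+\cdots)A\in I+\mathcal N.
\]
By \eqref{eq:shadow}, this is the claim.
\end{proof}

We also recover the companion result \cite[Theorem 6.12]{RT}. Write $R\to T$ if $T$ is obtained from $R$ by exchanging two entries $i$ and $i+1$ so that $i$ moves to a higher row. These arrows generate the {\em tableau order}.

\begin{corollary}
Shadow containment refines the tableau order. Hence $C$ is upper unitriangular for some total order extending the tableau order.
\end{corollary}

\begin{proof}
An arrow exchanging $i$ and $i+1$ raises $h_i$ and fixes all other partial sums. So any total order extending shadow containment extends the tableau order.
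\end{proof}

\section{Dominance, rank, and the tableau order}\label{sec:conj}

We close with two conjectures of Russell and Tymoczko. The {\em rank} $r(T)$ is the number of arrows in any path from $T_0$ to $T$. They conjectured that if $R\neq T$ and $C_{RT}\neq0$, then $R$ is below $T$ in the tableau order and, more weakly, that $r(R)<r(T)$ \cite[Conjectures 6.13 and 6.14]{RT}. We prove the weaker statement and disprove the stronger one.

Write $u\trianglelefteq u'$ if every prefix of $u$ has at most as many letters $1$, and at least as many letters $-1$, as the prefix of $u'$ of the same length. This is the usual {\em dominance order}, and it implies $u\preceq u'$. An order of this kind also governs the transition between the web and Satake bases \cite{FKK}.

\begin{theorem}\label{thm:dominance}
If $B_{RT}\neq 0$ or $C_{RT}\neq0$, then $R\trianglelefteq T$. If $R\trianglelefteq T$ and $R\neq T$, then $r(R)<r(T)$.
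\end{theorem}

\begin{proof}
The inequalities in Lemmas \ref{lem:specht} and \ref{lem:web} use only that the values $1,0,-1$ are weakly decreasing and sum to zero. So they still hold when the three letters are given the values $2,-1,-1$, and also when they are given the values $1,1,-2$. These two sets of inequalities say that $u\trianglelefteq T$ whenever $e_u$ occurs in $v_T$ or $[w_T]$. The proof of Theorem \ref{thm:main} now applies with dominance in place of $\preceq$.

For the second claim, let $\pi_T$ be the permutation obtained by reading the rows of $T$ from top to bottom, and let $\ell$ count inversions. Each arrow removes one inversion, so $r(T)=\ell(\pi_{T_0})-\ell(\pi_T)$. The tableau criterion \cite[Theorem 2.6.3]{BB} states that $x\leq y$ in Bruhat order if and only if, for each descent position $m$ of $x$, the sorted list of $x_1,\dots,x_m$ is entrywise at most the sorted list of $y_1,\dots,y_m$. The descent positions of $\pi_T$ lie in $\{n,2n\}$, so $R\trianglelefteq T$ implies $\pi_T\leq\pi_R$. If also $R\neq T$, then $\ell(\pi_T)<\ell(\pi_R)$.
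\end{proof}

\begin{example}
Let $n=3$ and
\[
R=\begin{matrix}1&3&6\\2&4&8\\5&7&9\end{matrix}\ ,\qquad\qquad
T=\begin{matrix}1&3&4\\2&6&8\\5&7&9\end{matrix}\ .
\]
Then $r(R)=3$ and $r(T)=4$. The tableaux differ by exchanging $4$ and $6$, which is not an arrow, so $R$ is not below $T$ in the tableau order. We show that $C_{RT}=1$.

By Theorem \ref{thm:dominance}, only $Q=R$ and $Q=T$ contribute to $A_{RT}=\sum_Q B_{RQ}C_{QT}$. Thus $C_{RT}=A_{RT}-B_{RT}$. The word $R$ has letters $1,1,-1$ on the column $\{3,6,7\}$ of $T$, so $A_{RT}=0$.

The $M$-diagram of $T$ has left arcs $(1,2),(4,6),(3,8)$ and right arcs $(2,5),(6,7),(8,9)$. Its only crossings are those of $(2,5)$ with $(4,6)$ and $(3,8)$. So $w_T$ is a tree, and each of its colorings is determined by its boundary. In $\kappa_T$, the path from vertex $4$ to vertex $6$ has colors $1,0,1,0$. Exchanging these two colors along the path gives a coloring with boundary $R$ and changes the sign at three vertices. Hence $B_{RT}=-1$ and $C_{RT}=1$.
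\end{example}

\begin{thebibliography}{99}

\bibitem{BDG} V.~Bazier-Matte, G.~Douville, A.~Garver, R.~Patrias, H.~Thomas, and E.~Y{\i}ld{\i}r{\i}m, {\em Leading terms of $\mathrm{SL}_3$ web invariants}, arXiv:1903.10529.

\bibitem{BB} A.~Bj\"orner and F.~Brenti, {\em Combinatorics of Coxeter groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem{Bo} M.~Bo, M.~Burns, J.~Chen, B.~Marsho, J.~Martin, J.~Mawn, B.~Mohren, H.~M.~Russell, C.~Sales, and L.~Wong, {\em Leading term strandings for webs}, arXiv:2608.27425.

\bibitem{FP} S.~Fomin and P.~Pylyavskyy, {\em Tensor diagrams and cluster algebras}, Adv. Math. 300 (2016), 717--787.

\bibitem{FKK} B.~Fontaine, J.~Kamnitzer, and G.~Kuperberg, {\em Buildings, spiders, and geometric Satake}, Compos. Math. 149 (2013), 1871--1912.

\bibitem{IZ} M.~S.~Im and J.~Zhu, {\em Transitioning between tableaux and spider bases for Specht modules}, arXiv:1911.05049.

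\bibitem{KK} M.~Khovanov and G.~Kuperberg, {\em Web bases for $\mathrm{sl}(3)$ are not dual canonical}, Pacific J. Math. 188 (1999), 129--153.

\bibitem{Kup} G.~Kuperberg, {\em Spiders for rank $2$ Lie algebras}, Comm. Math. Phys. 180 (1996), 109--151.

\bibitem{PPR} T.~K.~Petersen, P.~Pylyavskyy, and B.~Rhoades, {\em Promotion and cyclic sieving via webs}, J. Algebraic Combin. 30 (2009), 19--41.

\bibitem{Rho} B.~Rhoades, {\em The polytabloid basis expands positively into the web basis}, arXiv:1808.00445.

\bibitem{RT2} H.~M.~Russell and J.~Tymoczko, {\em The transition matrix between the Specht and web bases is unipotent with additional vanishing entries}, Int. Math. Res. Not. (2019); arXiv:1701.01868.

\bibitem{RT} H.~M.~Russell and J.~Tymoczko, {\em The transition matrix between the Specht and $\mathfrak{sl}_3$ web bases is unitriangular with respect to shadow containment}, arXiv:2006.09491.

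\bibitem{RTs} H.~M.~Russell and J.~Tymoczko, {\em Stranding $\mathfrak{sl}_n$ webs}, arXiv:2510.12035.

\bibitem{Sag} B.~E.~Sagan, {\em The symmetric group}, 2nd ed., Graduate Texts in Mathematics 203, Springer, 2001.

\bibitem{Tym} J.~Tymoczko, {\em A simple bijection between standard $3\times n$ tableaux and irreducible webs for $\mathfrak{sl}_3$}, J. Algebraic Combin. 35 (2012), 611--632.

\end{thebibliography}

\end{document}
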